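\documentclass{smfart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\NChow}{\mathsf{NChow}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Noncommutative Chow motives without a smooth and proper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, we construct noncommutative Chow motives which are not the
motive of a smooth and proper dg category, even after taking multiples and
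adding the motive of such a category. They are summands of motives of curves.
Hence the map from the Grothendieck ring of smooth and proper dg categories
to that of noncommutative Chow motives has a cokernel of infinite rank.
\end{abstract}

\begin{altabstract}
Sur un corps quelconque, on exhibe des motifs de Chow non commutatifs dont
aucun multiple ne provient, m\^eme stablement, d'une dg-cat\'egorie propre et
lisse. Ce sont des facteurs directs de motifs de courbes. Le morphisme entre
les anneaux de Grothendieck correspondants a donc un conoyau de rang infini.
\end{altabstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we ask which noncommutative Chow motives are motives of smooth
and proper dg categories. Kontsevich's category $\NChow(k)$
\cite{Kontsevich} \cite{Book} is built in two steps. One applies the universal
additive invariant $U$ of \cite{Additive} to the smooth and proper dg
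categories, and then one formally adjoins the images of idempotents. The
question is whether the second step adds anything. Its stable form asks whether
the homomorphism
$$
u\colon K_0^{(2)}(k)\longrightarrow K_0(\NChow(k)),\qquad
[\cA]\longmapsto [U(\cA)],
$$
is onto, where $K_0^{(2)}(k)$ is the Grothendieck ring of smooth and proper dg
categories \cite{BLL} \cite{CT}.

Without finiteness conditions, nothing is added: Ramzi, Sosnilo and Winges
\cite{RSW} proved that every localizing motive is the motive of a stable
$\infty$-category. With them, it is easy to exclude mixed motives such as the
suspension of $U(k)$, whose Hochschild homology is not symmetric about degree
zero. This does not exclude summands of motives of complex varieties, since
these satisfy Hodge symmetry.

We show that the answer is negative over every field, and that the cokernel of
$u$ has infinite rank (theorem~\ref{main}). The dg categories are arbitrary: we
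do not assume that they embed in the derived category of a variety. The
obstruction comes from right adjoints, which define a duality on motives fixing
each $U(\cA)$. We extract from it integer-valued functions on $K_0(\NChow(k))$
that vanish on the image of $u$. We evaluate them on motives attached to
abelian threefolds which are direct factors of Jacobians and differ from their
duals at one prime.

The use of abelian varieties to separate classes in Grothendieck rings goes
back to Poonen \cite{Poonen} and Ekedahl \cite{Ekedahl}. The closest earlier
work is that of Efimov \cite{Efimov} and Ito--Miura--Okawa--Ueda \cite{IMOU},
who distinguish an abelian variety from its dual in the localized Grothendieck
ring of varieties. Direct factors of Jacobians are studied by Voisin
\cite{Voisin}.

This obstruction is integral. In the last section we give a second one, a
discriminant, which applies to a self-dual motive with rational coefficients.
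That result is weaker in scope, as we prove it only for admissible
subcategories of complex varieties. We do not determine the image of $u$.

\section{Conventions}

Throughout, $k$ is a field. We write $\Sat(k)$ for the full subcategory of the
category $\mathsf{Hmo}_0$ of \cite{Additive} whose objects are the $U(\cA)$
with $\cA$ smooth and proper. It is additive,
$$
\Hom(U(\cA),U(\cB))=K_0(\cA^{op}\otimes\cB),
$$
and composition is induced by the derived tensor product of bimodules, see
\cite{Book}. Its idempotent completion is $\NChow(k)$, and $K_0(\NChow(k))$ is
the Grothendieck group for direct sums. The map $u$ is well defined because $U$
splits semi-orthogonal decompositions \cite{Additive}. For smooth projective
$X$ and $Y$ we put $U(X)=U(\perf X)$, so that
$\Hom(U(X),U(Y))=K_0(X\times Y)$.

Let $\cA$ be smooth and proper, with Euler form $\chi$. A class
$x\in K_0(\cA)$ is {\em numerically trivial} if $\chi(x,y)=0$ for all $y$. We
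use the following theorem, proved in \cite[\S 6]{TV} in characteristic zero and
in \cite[Theorem~6.1]{Positive} in positive characteristic.
\begin{itemize}
\item[(N)] If $k$ is algebraically closed, the quotient of $K_0(\cA)$ by the
numerically trivial classes is a free abelian group of finite rank.
\end{itemize}
A {\em curve} is smooth and projective, but not necessarily connected. The dual
of an abelian variety $B$ is written $\widehat B$. In
sections~\ref{adjoints}, \ref{curves} and~\ref{threefolds}, the field $k$ is
algebraically closed.

\section{Adjoints and ranks}\label{adjoints}

Let $F$ be a perfect bimodule from $\cA$ to $\cB$, both smooth and proper. Its
right adjoint $F^\dagger=\mathbb{R}\Hom_{\cB}(F,\cB)$ has finite-dimensional
cohomology on each pair of objects, and so is a perfect bimodule from $\cB$ to
$\cA$. The same holds for its left adjoint. Thus $F\mapsto F^\dagger$ is an
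exact anti-equivalence, and it induces additive bijections
$$
\dagger\colon\Hom(U(\cA),U(\cB))\stackrel{\sim}{\longrightarrow}
\Hom(U(\cB),U(\cA)),\qquad (gf)^\dagger=f^\dagger g^\dagger .
$$

Fix a smooth and proper dg category $\cC$ and a prime $\ell$. For an additive
map $\lambda\colon\End(U(\cC))\to\FF_\ell$ and an object $M$ of $\NChow(k)$,
consider the pairing
$$
\Hom(M,U(\cC))\times\Hom(U(\cC),M)\longrightarrow\FF_\ell,\qquad
(g,f)\longmapsto\lambda(gf).
$$
After reduction modulo $\ell$ it is a pairing of $\FF_\ell$-vector spaces. We
denote its rank by $r_\lambda(M)$, and we put
$\lambda^\dagger(x)=\lambda(x^\dagger)$.

\begin{proposition}\label{defect}
Suppose that $\lambda$ vanishes on numerically trivial classes. Then
$r_\lambda(M)$ and $r_{\lambda^\dagger}(M)$ are finite for every $M$, and
$$
\delta_\lambda=r_\lambda-r_{\lambda^\dagger}\colon
K_0(\NChow(k))\longrightarrow\ZZ
$$
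is a homomorphism which vanishes on the image of $u$.
\end{proposition}

\begin{proof}
The pairing for $M\oplus M'$ is the orthogonal sum of the pairings for $M$ and
$M'$. So $r_\lambda$ and $r_{\lambda^\dagger}$ are additive.

Let $M=U(\cA)$. By adjunction, $\chi(gf,h)=\chi(f,g^\dagger h)$ for all
$h\in\End(U(\cC))$. Hence $gf$ is numerically trivial whenever $f$ is, and the
pairing depends only on the numerical class of $f$ in
$K_0(\cC^{op}\otimes\cA)$. By (N), $r_\lambda(U(\cA))$ is finite.

We have $\lambda^\dagger(gf)=\lambda(f^\dagger g^\dagger)$, and $\dagger$
exchanges $\Hom(U(\cA),U(\cC))$ and $\Hom(U(\cC),U(\cA))$ bijectively. The
pairing for $\lambda^\dagger$ is therefore isomorphic to the transpose of the
pairing for $\lambda$, and
$$
r_{\lambda^\dagger}(U(\cA))=r_\lambda(U(\cA)).
$$
Every object of $\NChow(k)$ is a summand of some $U(\cA)$, so both ranks are
always finite.
\end{proof}

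\section{Curves}\label{curves}

Let $C$ be a curve and let $J(C)=\mathrm{Pic}^0(C)$, with its canonical
principal polarization. The determinant identifies $J(C)(k)$ with the subgroup
of $K_0(C)$ formed by the classes of rank zero and degree zero on every
component. These are the numerically trivial classes.

For $x\in K_0(C\times C')$, the line bundle $\det x$ is a divisorial
correspondence. Let
$$
\Phi(x)\colon J(C)\longrightarrow J(C')
$$
be the associated homomorphism. Recall from \cite[\S 6]{Milne} that every
homomorphism comes from a line bundle, that transposed line bundles give dual
homomorphisms, and that a line bundle gives zero exactly when it is an external
product on each component of $C\times C'$.

\begin{lemma}\label{jacobian}
The assignment $\Phi$ is a full additive functor from motives of curves to
abelian varieties. Moreover:
\begin{enumerate}
\item $\Phi(x^\dagger)$ is the homomorphism dual to $\Phi(x)$;
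\item if $x$ is numerically trivial, then $\Phi(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $q$ be points of one component of $C$. The correspondence $x$ sends
$[\cO_p]-[\cO_q]$ to $x|_{p\times C'}-x|_{q\times C'}$. This class has rank zero
and determinant $(\det x)_p\otimes(\det x)_q^{-1}$. Such differences of points
generate $J(C)(k)$. So on $k$-points, $\Phi(x)$ is the restriction of the action
of $x$ on $K_0(C)$, and $\Phi$ is an additive functor. It is full by the facts
just recalled.

The class $x^\dagger$ is the transpose of $-x^\vee\cdot[\omega_C]$. Up to
external products, its determinant is the transpose of $\det x$. This gives
(1).

Suppose that $x$ is numerically trivial. Pairing with points shows that $x$ has
rank zero on each component. Pairing with the classes $[L]-[\cO]$ and using
Riemann--Roch shows that $\det x$ is numerically trivial. So a power of
$\det x$ is algebraically trivial, and hence is an external product on each
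component. Since $\Hom(J(C),J(C'))$ has no torsion, $\Phi(x)=0$.
\end{proof}

Idempotents split in the category of abelian varieties. So $\Phi$ extends to
the direct summands of motives of curves in $\NChow(k)$.

\begin{lemma}\label{lifting}
Every idempotent $\varepsilon$ of $\End(J(C))$ is of the form $\Phi(e)$ for an
idempotent $e$ of $\End(U(C))$.
\end{lemma}

\begin{proof}
Put $R=K_0(C\times C)$, $K=K_0(C)$, $J=J(C)(k)$ and $\Lambda=K/J$. Write
$\langle a,b\rangle=\chi(C,a\cdot b)$. This pairing vanishes when one argument
lies in $J$. It is unimodular on $\Lambda$: on a component of genus $g$, its
matrix in the basis $[\cO],[\cO_p]$ is
$\left(\begin{smallmatrix}1-g&1\\1&0\end{smallmatrix}\right)$.

Let $D\subset R$ be the subgroup generated by the external products. The class
$a\boxtimes b$ acts on $K$ by $c\mapsto\langle a,c\rangle b$, so $\Phi(D)=0$.
Conversely, let $\Phi(x)=0$. After subtracting an element of $D$, we may assume
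that $x$ has rank zero and trivial determinant. On a smooth surface such a class
is a combination of classes of closed points, and these lie in $D$. Hence
$D=\ker\Phi$.

By unimodularity, $D$ maps onto $\End(\Lambda)\simeq\Lambda\otimes\Lambda$. The
ring homomorphism
$$
R\longrightarrow\End(J(C))\times\End(\Lambda)
$$
is therefore onto, with kernel $N=J\boxtimes K+K\boxtimes J$. In a composite of
three external products, each of the two entries of the middle factor is paired
with an entry of a neighbouring factor. So $N^3=0$, and the idempotent
$(\varepsilon,0)$ lifts to $R$.
\end{proof}

\section{Abelian threefolds}\label{threefolds}

Let $\ell$ be a prime different from the characteristic. We say that an abelian
variety is {\em of type $\ell$} if it has the form
$$
B=(E_1\times E_2\times E_3)/\langle P\rangle,\qquad P=(P_1,P_2,P_3),
$$
where the $E_i$ are pairwise non-isogenous elliptic curves and $P_i\in E_i(k)$
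has order $\ell$. A motive is {\em of type $\ell$} if it is a summand $M$ of the
motive of a curve and $\Phi(M)$ is of type $\ell$.

\begin{proposition}\label{types}
\begin{enumerate}
\item If $\ell>23$, every abelian variety of type $\ell$ is isomorphic to
$\Phi(M)$ for a motive $M$ of type $\ell$.
\item Let $M$ be a motive of type $\ell$. There is a homomorphism
$\delta\colon K_0(\NChow(k))\to\ZZ$ which vanishes on the image of $u$ and
satisfies $\delta(M)\geq1$. For every motive $M'$ of type $\ell'$, it satisfies
$\delta(M')\geq0$, with equality if $\ell'\neq\ell$ or if
$\Hom(\Phi(M),\Phi(M'))=0$.
\end{enumerate}
\end{proposition}

For an abelian variety $Y$, let $Y_c\subset Y$ be its isotypic components,
indexed by the isogeny classes $c$ of simple abelian varieties. Put
$$
\kappa(Y)=\ker\Big(\prod_cY_c(k)\longrightarrow Y(k)\Big).
$$
Homomorphisms preserve isotypic components. So $\kappa$ is an additive functor,
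and the maps $\kappa(f)$ do not increase the number of non-zero coordinates of
an element.

Let $B$ be of type $\ell$. Every non-zero multiple of $P$ has three non-zero
coordinates. So the $E_i$ embed in $B$ as its isotypic components, and
$\kappa(B)=\langle P\rangle$. The action on this group defines a ring
homomorphism
$$
\rho\colon\End(B)\longrightarrow\FF_\ell .
$$

\begin{lemma}\label{asymmetry}
Let $B$ and $B'$ be of types $\ell$ and $\ell'$, and let $h\in\End(B)$.
\begin{enumerate}
\item If $h$ factors through $\widehat{B'}$, then $\rho(h)=0$.
\item If $h$ factors through $B'$ and $\ell'\neq\ell$, then $\rho(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) holds because $\kappa(B')$ has order $\ell'$.

For (1), write $B'=(\prod E'_i)/\langle P'\rangle$ and
$F_i=E'_i/\langle P'_i\rangle$. The isogeny $B'\to\prod F_i$ has kernel
$(\prod\langle P'_i\rangle)/\langle P'\rangle$. The kernel of
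$\widehat{F_i}\to\widehat{E'_i}$ is the character group of
$\langle P'_i\rangle$, which we identify with $\mu_{\ell'}$ by evaluation at
$P'_i$. The dual isogeny $\prod\widehat{F_i}\to\widehat{B'}$ therefore has kernel
$$
\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_{\ell'}^3\ :\ \zeta_1\zeta_2\zeta_3=1\}.
$$
This group meets each factor trivially. So the $\widehat{F_i}$ are the isotypic
components of $\widehat{B'}$, and the group is $\kappa(\widehat{B'})$. It is
generated by the elements $(\zeta,\zeta^{-1},1)$ and $(1,\zeta,\zeta^{-1})$,
which have at most two non-trivial coordinates. The only element of $\kappa(B)$
with at most two non-zero coordinates is $0$. Hence $\kappa(f)=0$ for every
$f\colon\widehat{B'}\to B$, and $\rho(h)=0$.
\end{proof}

The next lemma uses the classical construction which presents a principally
polarized abelian variety as a Prym--Tyurin variety, see \cite{Welters}.

\begin{lemma}\label{factor}
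If $\ell>23$, an abelian variety $B$ of type $\ell$ is a direct factor of $J(C)$
for some curve $C$.
\end{lemma}

\begin{proof}
By Zarhin's theorem \cite{Zarhin}, the abelian variety
$Y=(B\times\widehat B)^4$, of dimension $24$, has a principal polarization
$\Theta$. The divisor $3\Theta$ is very ample. Let
$i\colon C_0\hookrightarrow Y$ be a smooth complete intersection of $23$ members
of $|3\Theta|$, and consider
$$
\widehat Y\stackrel{i^*}{\longrightarrow}J(C_0)
\stackrel{i_*}{\longrightarrow}Y .
$$
Up to sign and Tate twist, the map induced on $\ell$-adic Tate modules is the
one defined by the following pairing on $H^1(Y,\ZZ_\ell)$, where $\theta$ is the
class of $\Theta$:
$$
(a,b)\longmapsto\int_{C_0}a\cup b=3^{23}\int_Y\theta^{23}\cup a\cup b .
$$
Since $\Theta$ is principal, $\theta=\sum_{j=1}^{24}a_j\cup b_j$ in a suitable
basis of $H^1(Y,\ZZ_\ell)$. In this basis the pairing is $\pm3^{23}\cdot23!$
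times the standard symplectic form, so it is perfect. Thus $i_*i^*$ is an
isogeny of degree $n$ prime to $\ell$. Multiplication by $n$ on $Y$, and hence
on its direct factor $B$, factors through $J(C_0)$.

Multiplication by $\ell$ on $B$ factors through $E_1\times E_2\times E_3$. As
$n$ and $\ell$ are coprime, the identity of $B$ factors through $J(C)$ for
$C=C_0\amalg E_1\amalg E_2\amalg E_3$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{types}]
Part (1) follows from lemmas~\ref{factor} and~\ref{lifting}.

For (2), write $M=(U(C),e)$ and $B=\Phi(M)$. Let $s\colon B\to J(C)$ and
$p\colon J(C)\to B$ satisfy $ps=1$ and $sp=\Phi(e)$. Define
$$
\lambda\colon\End(U(C))\longrightarrow\FF_\ell,\qquad
\lambda(x)=\rho(p\,\Phi(x)\,s).
$$
By lemma~\ref{jacobian}(2), $\lambda$ vanishes on numerically trivial classes.
We take for $\delta$ the homomorphism $\delta_\lambda$ of
proposition~\ref{defect}.

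Let $M'$ be of type $\ell'$, with $B'=\Phi(M')$, and let $f\colon U(C)\to M'$
and $g\colon M'\to U(C)$. Then $\Phi(gf)$ factors through $B'$. By
lemma~\ref{jacobian}(1), $\Phi((gf)^\dagger)$ factors through $\widehat{B'}$,
and lemma~\ref{asymmetry}(1) gives $\lambda^\dagger(gf)=0$. Therefore
$$
r_{\lambda^\dagger}(M')=0,\qquad\delta(M')=r_\lambda(M')\geq0 .
$$
If $\ell'\neq\ell$, then $\lambda(gf)=0$ by lemma~\ref{asymmetry}(2). The same
is clear if $\Hom(B,B')=0$. In both cases $\delta(M')=0$.

Finally take $M'=M$, with $f$ the projection and $g$ the inclusion. Then
$\lambda(gf)=\lambda(e)=1$, so $\delta(M)\geq1$.
\end{proof}

\section{The Grothendieck ring}

The field $k$ is now arbitrary.

\begin{theorem}\label{main}
For each prime $\ell>23$ different from the characteristic of $k$, there is a
direct summand $M_\ell\in\NChow(k)$ of the motive of a curve, such that the
classes $[M_\ell]$ are linearly independent over $\ZZ$ in the cokernel of
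$$
u\colon K_0^{(2)}(k)\longrightarrow K_0(\NChow(k)).
$$
\end{theorem}

\begin{proof}
Let $k_0$ be the prime field of $k$, and let $\bar k_0\subset\bar k$ be
algebraic closures. There are infinitely many isogeny classes of elliptic curves
over $\bar k_0$. So proposition~\ref{types}(1) provides a motive $(U(C),e)$ of
type $\ell$ over $\bar k_0$. The curve $C$, the class $e$ and the identity
$e^2=e$ descend to a finite extension $k_1$ of $k_0$. We keep the same notation
over $k_1$.

The extension $k_1/k_0$ is separable. So $C$ is also a curve over $k_0$, and
$C\times_{k_1}C$ is open and closed in $C\times_{k_0}C$. Extended by zero, $e$
is an idempotent correspondence over $k_0$. Let $M_\ell$ be the base change to
$k$ of the motive which it defines. Then
$$
(M_\ell)_{\bar k}=\bigoplus_{\sigma\colon k_1\to\bar k}M_{\ell,\sigma},
$$
where $M_{\ell,\sigma}$ is the base change of $(U(C),e)$ along $\sigma$.
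Extension of algebraically closed fields does not change homomorphisms of
abelian varieties, so each $M_{\ell,\sigma}$ is of type $\ell$.

Apply proposition~\ref{types}(2) over $\bar k$ to one of the $M_{\ell,\sigma}$,
and compose the resulting homomorphism with base change. We obtain
$$
\delta_\ell\colon K_0(\NChow(k))\longrightarrow\ZZ .
$$
It vanishes on the image of $u$, because base change preserves smoothness and
properness. Moreover $\delta_\ell(M_\ell)\geq1$, and $\delta_\ell(M_{\ell'})=0$
for $\ell'\neq\ell$. This gives the linear independence.
\end{proof}

\begin{corollary}
The category $\Sat(k)$ is not idempotent complete. More precisely, there is no
isomorphism
$$
M_\ell^{\oplus r}\oplus U(\cB)\simeq U(\cA)
$$
with $r\geq1$ and with $\cA$ and $\cB$ smooth and proper.
\end{corollary}

\begin{remark}
Inverting finitely many primes in the coefficients does not help. The rank
$r_\lambda$ depends only on morphism groups modulo $\ell$. So with coefficients
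in $\ZZ[1/n]$, the theorem holds for the primes $\ell$ not dividing $n$.
\end{remark}

\begin{remark}
If $k$ is algebraically closed and uncountable, the cokernel of $u$ has rank at
least the cardinality of $k$. Indeed, there are that many disjoint triples of
isogeny classes of elliptic curves, and the last clause of
proposition~\ref{types}(2) separates the corresponding motives.
\end{remark}

\section{Rational coefficients}

Let $k=\mathbb{C}$. Following \cite{Orlov}, we call a dg category
{\em geometric} if it is an admissible subcategory of $\perf X$ for a smooth
projective $X$. We write $\NChow(\mathbb{C})_\QQ$ for the category of motives
with rational coefficients.

Let $S$ be a very general K3 surface with Picard lattice
$\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$. Its transcendental
lattice $T$ has rank $20$ and discriminant $\pm5$, and the only endomorphisms of
the Hodge structure $T_\QQ$ are the scalars, see \cite{Huybrechts}. Choose
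classes $a_1,\dots,a_4\in K_0(S)$ which form a basis modulo numerical
equivalence, and let $(g^{ij})$ be the inverse of the symmetric matrix
$(\chi(a_i,a_j))$. The correspondence
$$
\pi=1-\sum_{i,j}g^{ij}\,a_i^\vee\boxtimes a_j
$$
is idempotent. It satisfies $\pi^\dagger=\pi$, because the Serre functor of $S$
is $[2]$. The motive $t(S)=(U(S),\pi)$ is therefore fixed by the duality of
section~\ref{adjoints}.

\begin{proposition}
There is no geometric dg category $\cA$ with $U(\cA)\simeq t(S)$ in
$\NChow(\mathbb{C})_\QQ$.
\end{proposition}

\begin{proof}
We use topological $K$-theory as in \cite{AT}. For smooth projective $X$, let
$L(X)$ be $K^0_{top}(X)$ modulo torsion. The Chern character identifies
$L(X)_\QQ$ with the Hodge structure $\bigoplus_iH^{2i}(X,\QQ)(i)$ of weight
zero. Algebraic kernels act by morphisms of Hodge structures, and integral ones
preserve the lattices. The Euler form is a morphism of Hodge structures
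$L(X)_\QQ\otimes L(X)_\QQ\to\QQ$, and it is unimodular on $L(X)$ by Poincar\'e
duality.

Write $\perf X=\langle\cA,\cB\rangle$, and let $p$ and $q$ be the classes of the
kernels of the two projections. Then $L(X)=pL(X)\oplus qL(X)$.
Semi-orthogonality gives $q^\dagger p=0$, hence
$\chi(qa,pb)=\chi(a,q^\dagger pb)=0$. The Gram matrix of $\chi$ is thus block
triangular, and $\chi$ is unimodular on $pL(X)$.

An isomorphism $U(\cA)\simeq t(S)$ would identify $pL(X)_\QQ$ with
$\pi L(S)_\QQ=T_\QQ(1)$ as a Hodge structure. Since this Hodge structure has only
scalar endomorphisms, $\chi$ would be $c$ times the intersection form, for some
$c\in\QQ^\times$. Its determinant would be $\pm5c^{20}$ up to a rational square.
This contradicts unimodularity.
\end{proof}

\begin{remark}
We do not know whether $t(S)$ is the rational motive of a smooth and proper dg
category which is not geometric. The discriminant also gives no stable
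obstruction, since $t(S)\oplus U(\mathbb{C})^{\oplus4}\simeq U(S)$ with rational
coefficients.
\end{remark}

\end{document}
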